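\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label={\rm (\roman*)}}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Sets of ideal limit points and topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
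For an ideal $\I$ on $\omega$ and a separable metrizable space $X$, let $\LL_X(\I)$ consist of the empty set and the sets of $\I$-limit points of sequences in $X$. The known descriptions of these families are the same in all uncountable Polish spaces. We determine how far this independence of the space extends.

First, we prove that $\LL_{2^\omega}(\I)$ determines $\LL_X(\I)$ for all ideals $\I$ if and only if $X$ is countable-dimensional. Second, in the Hilbert cube $Q$ the independence fails already for Borel ideals. To each set $P$ of odd primes we attach a Borel ideal $\I_P$ such that $\LL_X(\I_P)=\Pi^0_4$ in every countable-dimensional Polish space, while $\LL_Q(\I_P)\subseteq\LL_Q(\I_{P'})$ if and only if $P\subseteq P'$. The same holds for all higher Borel classes. The primes are detected by cohomological dimension.

It follows that, among the Borel classes, the combinatorial characterizations of Filip\'ow, Kwela, and Leonetti cannot be extended beyond $\Pi^0_3$ in a way that is independent of the space. We also answer their question on analytic sets, and we construct in ZFC an ideal $\I$ which is itself a set of $\I$-limit points.
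\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the role of the ambient space in the theory of ideal limit points. We first fix the terminology and recall what is known.

\subsection{Ideals and their limit points}

By an \emph{ideal} we mean a family $\I\subseteq\mathcal P(\omega)$ which is stable under subsets and finite unions, contains the family $\Fin$ of finite sets, and does not contain $\omega$. Sets outside $\I$ are called \emph{$\I$-positive}. Topological notions for ideals refer to the identification of $\mathcal P(\omega)$ with $2^\omega$. An ideal has the \emph{hereditary Baire property} if $\I\cap\mathcal P(A)$ has the Baire property in $\mathcal P(A)$ for all $\I$-positive $A$.

Let $x=(x_n)$ be a sequence in a space $X$. We write $\Lambda_x(\I)$ for the set of its \emph{$\I$-limit points}, that is, of the limits of the convergent subsequences $x\restriction A$ with $A\notin\I$.

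\begin{definition}[\cite{BGL,FKL}]
For a space $X$ and an ideal $\I$, put
$$
\LL_X(\I)=\{\Lambda_x(\I): x\in X^\omega\}\cup\{\emptyset\}.
$$
\end{definition}

\subsection{Notations}

All spaces are nonempty, separable, and metrizable, and all maps between spaces are continuous. A \emph{compactum} is a compact space. We write $Q=[0,1]^\omega$ for the Hilbert cube, $\T$ for the unit circle in $\mathbb C$, $\F_q$ for the field with $q$ elements, and $[S]^{<\omega}$ for the family of finite subsets of $S$. A map is \emph{light} if its nonempty fibers are zero-dimensional.

A space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. Every finite-dimensional space is countable-dimensional, but $Q$ is not; see \cite{En}.

For pointclasses we follow \cite{Ke}. We call $\Gamma$ a \emph{higher class} if it is one of
$$
\Sigma^0_\alpha,\ \ \Pi^0_\alpha\quad(4\le\alpha<\omega_1),\qquad \Sigma^1_1,\qquad \Pi^1_1 .
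$$

\subsection{Literature results}

The complexity of the sets $\Lambda_x(\I)$ has been investigated in \cite{BL,HZZ,BGL,FKL,Kw}. The starting point of this work is the following theorem of Filip\'ow, Kwela, and Leonetti.

\begin{theorem}\label{thm:FKL}
Let $\Gamma$ be one of $\Sigma^0_1,\Pi^0_1,\Sigma^0_2,\Pi^0_2,\Pi^0_3$, and let $X$ be an uncountable Polish space. Then the inclusion $\Gamma(X)\subseteq\LL_X(\I)$ is equivalent to a combinatorial property of the ideal $\I$ which does not involve $X$.
\end{theorem}
\begin{proof}
See \cite[Theorems 6.3, 7.1, and 8.1]{FKL}.
\end{proof}

The same authors gave a combinatorial condition $P^?(\Sigma^1_1)$ which implies $\Sigma^1_1(X)\subseteq\LL_X(\I)$, and asked whether it is also necessary. The explicit computations available are equally insensitive to the space.

\begin{theorem}\label{thm:known}
Let $X$ be an uncountable Polish space. Then the following hold:
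\begin{enumerate}
\item $\LL_X(\Fin^n)=\Pi^0_{2n-1}$ and $\LL_X(\emptyset\otimes\Fin^n)=\Sigma^0_{2n}$ for all integers $n\ge1$;
\item $\LL_X(\I)$ is either $\Pi^0_1$ or $\Sigma^0_2$ for every $\Pi^0_4$ ideal $\I$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem 2.5]{BGL} for (i). Item (ii) is a recent theorem of Kwela \cite[Theorem 4.3]{Kw}, which settles \cite[Question 10.9]{FKL}.
\end{proof}

These results suggest that $\LL_X(\I)$ is an invariant of $\I$ alone, so that it would be enough to study the Cantor space.

\subsection{Main results}

Our first theorem identifies the spaces for which this is true. No definability assumption is made on the ideals or on the space.

\begin{theorem}\label{thm:main1}
Let $X$ be a separable metrizable space. Then the following are equivalent:
\begin{enumerate}
\item\label{m1:cd} $X$ is countable-dimensional;
\item\label{m1:incl} for all ideals $\I,\J$, if $\LL_{2^\omega}(\I)\subseteq\LL_{2^\omega}(\J)$ then $\LL_X(\I)\subseteq\LL_X(\J)$;
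\item\label{m1:eq} for all ideals $\I,\J$ with the hereditary Baire property, if $\LL_{2^\omega}(\I)=\LL_{2^\omega}(\J)$ then $\LL_X(\I)=\LL_X(\J)$.
\end{enumerate}
\end{theorem}

When $X$ is not countable-dimensional, the ideals which refute \ref{m1:eq} come from a transfinite recursion. For the Hilbert cube we obtain definable ones, and each higher class splits into continuum many families.

\begin{theorem}\label{thm:main2}
Let $\Gamma$ be a higher class. There exist ideals $\I_P$, indexed by the sets $P$ of odd primes, for which the following hold:
\begin{enumerate}
\item\label{m2:def} $\I_P$ is Borel if $\Gamma$ is a Borel class, coanalytic if $\Gamma=\Sigma^1_1$, and analytic if $\Gamma=\Pi^1_1$;
\item\label{m2:cd} $\LL_X(\I_P)=\Gamma(X)$ for every countable-dimensional Polish space $X$;
\item\label{m2:s3} $\Sigma^0_3(Q)\not\subseteq\LL_Q(\I_P)$;
\item\label{m2:order} $\LL_Q(\I_P)\subseteq\LL_Q(\I_{P'})$ if and only if $P\subseteq P'$.
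\end{enumerate}
\end{theorem}

Hence, in the Hilbert cube, the families attained by Borel ideals do not form a hierarchy. Ordered by inclusion, they contain a copy of $(\mathcal P(\omega),\subseteq)$, and so an antichain of size $\mathfrak c$. None of the differences between the members of this copy is visible in $2^\omega$, in $\omega^\omega$, or in any $\mathbb R^n$.

Several ideas are borrowed from other subjects. The diagonal argument for Theorem \ref{thm:main1} is modeled on the points of non-total degree of Miller \cite{Mi} and Kihara and Pauly \cite{KP}, although no computability is used. The use of minimal homologically essential sets to obstruct reductions of $\Sigma^0_3$ sets follows the method of Cauty \cite{Ca} and Banakh and Cauty \cite{BC}, who studied function spaces and infinite products. Killing first cohomology by finite branched covers, while keeping other cohomology alive by transfer, is known in dimension theory; see \cite{BDKK} for a related construction.

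\subsection{Plan of the paper}

Section \ref{sec:prelim} describes how the families $\LL_X(\I)$ behave under subspaces and finite-to-one maps. In Section \ref{sec:conv} we attach an ideal to each subset of a compactum and compute its family in every space. Theorem \ref{thm:main1} is proved in Section \ref{sec:cd}, and Theorem \ref{thm:main2} in Section \ref{sec:cube}. Section \ref{sec:appl} contains the following applications:
\begin{enumerate}
\item The list of classes in Theorem \ref{thm:FKL} is complete.
\item The condition $P^?(\Sigma^1_1)$ is not necessary for $\Sigma^1_1(X)\subseteq\LL_X(\I)$, which answers \cite[Question 9.2]{FKL}.
\item There is an ideal with $\I\in\LL_{2^\omega}(\I)$, which answers \cite[Question 10.11]{FKL}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Subspaces and finite-to-one maps}

Every space embeds into $Q$. The next lemma therefore shows that $\LL_Q(\I)$ determines all the families $\LL_X(\I)$.

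\begin{lemma}\label{lem:trace}
Let $X$ be a subspace of $X'$ and let $\I$ be an ideal. Then
$$
\LL_X(\I)=\{V\cap X: V\in\LL_{X'}(\I)\}.
$$
\end{lemma}
\begin{proof}
For the inclusion $\subseteq$, regard a sequence in $X$ as a sequence in $X'$.

Conversely, let $V=\Lambda_x(\I)$ for a sequence $x$ in $X'$, and assume that $W=V\cap X$ is nonempty. Fix a totally bounded compatible metric $d\le1$ on $X'$. For each $k$, choose a finite set $E_k\subseteq W$ such that every point of $W$ is within $2^{-k}$ of $E_k$. Let $k(n)$ be the largest $k\le n$ with $d(x_n,W)\le2^{-k}$, and pick $y_n\in E_{k(n)}$ with $d(x_n,y_n)\le2^{1-k(n)}$.

If $x\restriction A$ converges to $\eta\in W$, then $k(n)\to\infty$ along $A$, so $y\restriction A$ converges to $\eta$. Hence $W\subseteq\Lambda_y(\I)$.

Suppose now that $A\notin\I$ and that $y\restriction A$ converges to some $\eta\in X\setminus W$. Each $E_k$ is a finite subset of $W$, so it contains $y_n$ for only finitely many $n\in A$. Thus $k(n)\to\infty$ along $A$, and $x\restriction A$ converges to $\eta$. This gives $\eta\in V\cap X=W$, a contradiction. Therefore $\Lambda_y(\I)=W$ in $X$.
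\end{proof}

\begin{lemma}\label{lem:finite}
Let $g:B\to X$ be a closed surjective map with finite fibers and let $\I$ be an ideal. Then
$$
\LL_X(\I)=\{g[V]: V\in\LL_B(\I)\}.
$$
\end{lemma}
\begin{proof}
Every sequence in $X$ has the form $g\circ x$ with $x\in B^\omega$. So it suffices to prove that $\Lambda_{g\circ x}(\I)=g[\Lambda_x(\I)]$. The inclusion $\supseteq$ follows by continuity.

Suppose that $g(x_n)\to\eta$ along $A\notin\I$, and write $g^{-1}(\eta)=\{b_1,\dots,b_l\}$. Since $g$ is closed, each neighborhood of this fiber contains $x_n$ for almost all $n\in A$. Partition $A$ into $l$ sets according to a nearest point $b_j$ to $x_n$. One of these sets is $\I$-positive, and $x$ converges along it to the corresponding $b_j$.
\end{proof}

\subsection{Closed relations}

Let $Y$ be a compactum and let $R\subseteq X\times Y$ be closed. Write $R_\eta=\{y:(\eta,y)\in R\}$. We say that $E\subseteq X$ has \emph{width at least $l$} if there are pairwise disjoint closed sets $Y_1,\dots,Y_l\subseteq Y$, each of which meets $R_\eta$ for every $\eta\in E$. Every set has width at least $0$.

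\begin{lemma}\label{lem:rel}
With the above notation, the following hold:
\begin{enumerate}
\item\label{rel:width} For each $l$, the set $\{\eta:|R_\eta|\ge l\}$ is a countable union of closed sets of width at least $l$;
\item\label{rel:sel} The set $\{\eta:R_\eta\text{ is finite}\}$ is a countable union of $G_\delta$ sets $D$, for each of which there are $l\ge0$ and maps $f_1,\dots,f_l:D\to Y$ with $R_\eta=\{f_1(\eta),\dots,f_l(\eta)\}$ for all $\eta\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a countable base of $Y$, and let $(Y_1,\dots,Y_l)$ range over the tuples of pairwise disjoint closures of basic sets. Since $Y$ is compact, the set
$$
H=\{\eta: R_\eta\cap Y_j\ne\emptyset\text{ for all }j\le l\}
$$
is closed. The union of these sets is $\{\eta:|R_\eta|\ge l\}$, which proves \ref{rel:width}.

By \ref{rel:width}, the set $D=H\cap\{\eta:|R_\eta|\le l\}$ is $G_\delta$. For $\eta\in D$, each $R_\eta\cap Y_j$ consists of a single point $f_j(\eta)$, and these points exhaust $R_\eta$. The function $f_j$ has closed graph in $D\times Y$, hence it is continuous. This proves \ref{rel:sel}.
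\end{proof}

\section{Ideals generated by convergent sequences}\label{sec:conv}

Let $Y$ be an infinite compactum. Fix a sequence $u=(u_n)$ in $Y$ such that every point of $Y$ is the limit of a subsequence. For $A\subseteq\omega$, let $L(A)$ be the set of limits of convergent subsequences of $u\restriction A$. Then $L(A\cup B)=L(A)\cup L(B)$, and $L(A)$ is empty exactly when $A$ is finite.

\begin{definition}
For $S\subseteq Y$ and a closed set $R\subseteq X\times Y$, put
$$
\I(Y,S)=\{A\subseteq\omega: L(A)\in[S]^{<\omega}\},\qquad
N(R,S)=\{\eta\in X: R_\eta\in[S]^{<\omega}\}.
$$
\end{definition}

The family $\I(Y,S)$ is an ideal. For $S=Y$ it is a version of the ideal $\mathrm{conv}$, cf.\ \cite{FKK}. Its sets of limit points can be computed in every space, and they do not depend on $u$.

\begin{proposition}\label{prop:formula}
For every space $X$ and every $S\subseteq Y$,
$$
\LL_X(\I(Y,S))=\{X\setminus N(R,S): R\subseteq X\times Y\text{ closed}\}.
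$$
\end{proposition}
\begin{proof}
Given $x\in X^\omega$, let $R(x)\subseteq X\times Y$ be the closed set of all subsequential limits of $((x_n,u_n):n\in\omega)$. If $x\restriction A$ converges to $\eta$, then $L(A)\subseteq R(x)_\eta$.

If $R(x)_\eta\neq\emptyset$, equality holds for a suitable $A$. Indeed, take a sequence $(y_k)$ in $R(x)_\eta$ which has every point of $R(x)_\eta$ as a subsequential limit. Choose $n_0<n_1<\cdots$ with $(x_{n_k},u_{n_k})$ within $2^{-k}$ of $(\eta,y_k)$, and let $A=\{n_k:k\in\omega\}$. It follows that
\begin{equation}\label{eq:formula}
\Lambda_x(\I(Y,S))=X\setminus N(R(x),S).
\end{equation}
Since $R=\emptyset$ yields the empty set, the inclusion $\subseteq$ is proved.

Conversely, let $R$ be closed and assume that there is $\eta_0\in X\setminus N(R,S)$. As $Y$ is infinite, adding $\{\eta_0\}\times Y$ to $R$ does not change $N(R,S)$. So we may assume that $\{\eta_0\}\times Y\subseteq R$. Take a sequence $((a_k,b_k))$ in $R$ which has every point of $R$ as a subsequential limit. Choose $n_0<n_1<\cdots$ with $u_{n_k}$ within $2^{-k}$ of $b_k$. Put $x_{n_k}=a_k$, and $x_n=\eta_0$ for all other $n$. Then $R(x)=R$, and \eqref{eq:formula} applies.
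\end{proof}

\begin{proposition}\label{prop:classes}
Let $\Gamma$ be a higher class and let $S\subseteq Y$ be such that $Y\setminus S\in\Gamma(Y)$. Then the following hold:
\begin{enumerate}
\item\label{cl:upper} $\LL_X(\I(Y,S))\subseteq\Gamma(X)$ for every Polish space $X$;
\item\label{cl:univ} If $K$ is a compactum such that $Y$ contains $2^\omega\times K$ and $(2^\omega\times K)\setminus S$ is universal for $\Gamma(K)$, then $\LL_K(\I(Y,S))=\Gamma(K)$;
\item\label{cl:def} $\I(Y,S)$ is Borel if $\Gamma$ is a Borel class, coanalytic if $\Gamma=\Sigma^1_1$, and analytic if $\Gamma=\Pi^1_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{cl:upper} Let $R\subseteq X\times Y$ be closed. With the sets $D$ and maps $f_j$ of Lemma \ref{lem:rel}\ref{rel:sel}, we have
\begin{align*}
N(R,S)&=\bigcup\nolimits_D\Bigl(D\cap\bigcap\nolimits_j f_j^{-1}[S]\Bigr),\\
X\setminus N(R,S)&=\{\eta:R_\eta\text{ is infinite}\}\cup\bigcup\nolimits_D\bigcup\nolimits_j f_j^{-1}[Y\setminus S].
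\end{align*}
If $\Gamma=\Pi^0_\alpha$, the first equality gives $X\setminus N(R,S)\in\Gamma$. The other higher classes contain $\Pi^0_3$ and are closed under countable unions, so the second equality gives the same conclusion. Now apply Proposition \ref{prop:formula}.

\ref{cl:univ} Given $W\in\Gamma(K)$, pick $t\in2^\omega$ with $W=\{\eta:(t,\eta)\notin S\}$. Then $W=K\setminus N(R,S)$, where $R$ is the graph of $\eta\mapsto(t,\eta)$. The opposite inclusion is \ref{cl:upper}.

\ref{cl:def} Let $X$ be the hyperspace of closed subsets of $Y$, and let $R=\{(F,y):y\in F\}$. By the proof of \ref{cl:upper}, the complement of $[S]^{<\omega}$ in $X$ belongs to $\Gamma$. Moreover, the function $L:\mathcal P(\omega)\to X$ is Borel. Indeed, $L(A)$ meets a nonempty closed set $F$ if and only if for every $k$ there is $n\in A$ with $n\ge k$ and $d(u_n,F)<2^{-k}$.
\end{proof}

Universal sets exist for all higher classes, see \cite[Theorems 22.3 and 26.1]{Ke}.

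\begin{corollary}\label{cor:top}
For every higher class $\Gamma$ there is an ideal $\J_\Gamma$ of the form $\I(Y,S)$ such that $\LL_X(\J_\Gamma)=\Gamma(X)$ for all Polish spaces $X$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:classes}\ref{cl:univ} with $K=Q$ and $Y=2^\omega\times Q$. A Polish space $X$ embeds into $Q$ as a $G_\delta$ set, so $\Gamma(X)=\{V\cap X:V\in\Gamma(Q)\}$. Conclude by Lemma \ref{lem:trace}.
\end{proof}

\begin{lemma}\label{lem:hbp}
For every $S\subseteq Y$, the ideal $\I(Y,S)$ has the hereditary Baire property.
\end{lemma}
\begin{proof}
Let $A\notin\I(Y,S)$. Borel ideals are meager, so it is enough to find a Borel ideal $\J$ with $\I(Y,S)\subseteq\J$ and $A\notin\J$. If $L(A)$ is infinite, take $\J=\I(Y,Y)$. Otherwise there is an infinite $B\subseteq A$ along which $u$ converges to a point outside $S$, and we take $\J=\{C: C\cap B\in\Fin\}$.
\end{proof}

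\section{Case: Countable-dimensional spaces}\label{sec:cd}

We need the following theorem of Nagata \cite{Na}; see also \cite[Chapter 5]{En}.

\begin{theorem}\label{thm:nagata}
Every countable-dimensional space is the image of a subspace of $2^\omega$ under a closed map with finite fibers.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
\ref{m1:cd} $\implies$ \ref{m1:incl}. Let $B\subseteq2^\omega$ and $g:B\to X$ be given by Theorem \ref{thm:nagata}. By Lemmas \ref{lem:trace} and \ref{lem:finite}, every ideal $\I$ satisfies
$$
\LL_X(\I)=\{g[V\cap B]: V\in\LL_{2^\omega}(\I)\}.
$$

\ref{m1:incl} $\implies$ \ref{m1:eq}. This is immediate.

\ref{m1:eq} $\implies$ \ref{m1:cd}. Assume that $X\subseteq Q$ is not countable-dimensional. Put $C=2^\omega\times2^\omega$, and let $Y$ be the topological sum of $Q$ and $C$. Fix a closed set $U\subseteq C\times Y$ such that every closed subset of $2^\omega\times Y$ equals
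$$
\{(\eta,y):((t,\eta),y)\in U\}
$$
for some $t\in2^\omega$. We will choose a set $S$ with $C\subseteq S\subseteq Y$ and consider
$$
T=N(U,S)\subseteq C,\qquad \I=\I(Y,S),\qquad \J=\I(C,T).
$$
Both ideals have the hereditary Baire property by Lemma \ref{lem:hbp}.

For a space $X'$ and a closed set $G\subseteq X'\times C$, define $G^*\subseteq X'\times Y$ by
$$
G^*_\eta=G_\eta\cup\bigcup\nolimits_{c\in G_\eta}U_c .
$$
This set is closed because $C$ is compact, and it does not depend on $S$. Since $C\subseteq S$, the section $G^*_\eta$ is a finite subset of $S$ exactly when $G_\eta$ is a finite subset of $T$. In other words,
\begin{equation}\label{eq:star}
N(G,T)=N(G^*,S).
\end{equation}

\textsc{Claim 1.} \emph{For every choice of $S$, we have $\LL_{2^\omega}(\I)=\LL_{2^\omega}(\J)$.}

The inclusion $\supseteq$ follows from \eqref{eq:star} and Proposition \ref{prop:formula}. Conversely, let $R\subseteq2^\omega\times Y$ be closed, and pick $t$ with $R_\eta=U_{(t,\eta)}$ for all $\eta$. Then $N(R,S)=N(G,T)$, where $G$ is the graph of $\eta\mapsto(t,\eta)$.

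\textsc{Claim 2.} \emph{For every closed $G\subseteq X\times C$, the set}
$$
B_G=\{\eta\in X: G^*_\eta\text{ is finite and }\eta\in G^*_\eta\}
$$
\emph{is a countable union of zero-dimensional sets.}

Apply Lemma \ref{lem:rel}\ref{rel:sel} to $G$ and to $U$. We obtain countably many maps $f_i$ from subsets of $X$ to $C$, and countably many maps $g_j$ from subsets of $C$ to $Y$, with the following property: each element of a finite section $G_\eta$ is some $f_i(\eta)$, and each element of a finite section $U_c$ is some $g_j(c)$.

Let $\eta\in B_G$. Since $\eta\notin C$, there is $c\in G_\eta$ with $\eta\in U_c$, and both $G_\eta$ and $U_c$ are finite. Hence $\eta=g_j(f_i(\eta))$ for some $i,j$. Finally, the set $\{\eta: g_j(f_i(\eta))=\eta\}$ is embedded into $C$ by $f_i$. This proves Claim 2.

It remains to choose $S$. List the closed subsets of $X\times C$ as $(G(\xi):\xi<\mathfrak c)$. At the start all points of $C$ are declared to be in $S$. At each step $\xi$ we decide, for finitely many further points of $Q$, whether they belong to $S$.

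Before step $\xi$, fewer than $\mathfrak c$ points of $Q$ have been decided. A metric space of size less than $\mathfrak c$ is zero-dimensional, since around each point there are empty spheres of arbitrarily small radius. By Claim 2 and the assumption on $X$, there is an undecided point $\eta_\xi\in X\setminus B_{G(\xi)}$. Put $E=G(\xi)^*_{\eta_\xi}$.
\begin{enumerate}[label=(\alph*)]
\item If $E$ is infinite, declare that $\eta_\xi\in S$.
\item If $E$ is finite, then $\eta_\xi\notin E$. Decide the undecided points of $E$ arbitrarily. Then declare that $\eta_\xi\in S$ if and only if $E\not\subseteq S$.
\end{enumerate}
Points which are never decided are left out of $S$.

By construction and \eqref{eq:star}, the point $\eta_\xi$ belongs to exactly one of $S$ and $N(G(\xi),T)$. Hence $X\setminus S\notin\LL_X(\J)$ by Proposition \ref{prop:formula}. On the other hand, $X\cap S=N(R,S)$ for the closed set $R=\{(\eta,\eta):\eta\in X\}$, so $X\setminus S\in\LL_X(\I)$. Together with Claim 1, this shows that \ref{m1:eq} fails.
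\end{proof}

\section{Case: Hilbert cube}\label{sec:cube}

In this section $q$ is a prime, and $H^*(K;\F_q)$ is the \v Cech cohomology of a compactum $K$, which agrees with sheaf cohomology. A class \emph{vanishes} on a closed set if its restriction to that set is zero.

\begin{definition}
A compactum $Y$ is \emph{$q$-thin} if $H^1(B;\F_q)=0$ for all closed $B\subseteq Y$.

A map $\pi=(\pi_i)_{i\in\omega}:Z\to\T^\omega$ on a compactum $Z$ is \emph{$q$-essential} if it is light and $\pi^*:H^*(\T^\omega;\F_q)\to H^*(Z;\F_q)$ is injective. For such a map we put
$$
W_\pi=\{z\in Z:\pi_i(z)=1\text{ for only finitely many }i\}.
$$
\end{definition}

Note that $W_\pi\in\Sigma^0_3(Z)$. Theorem \ref{thm:main2} will be deduced from the next two results.

\begin{theorem}\label{thm:obstruction}
Let $\pi:Z\to\T^\omega$ be $q$-essential and let $Y$ be an infinite $q$-thin compactum. Then $W_\pi\notin\LL_Z(\I(Y,S))$ for every $S\subseteq Y$.
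\end{theorem}

\begin{proposition}\label{prop:Zp}
For every prime $p$ there is a compactum $Z_p$ which admits a $p$-essential map and is $q$-thin for all primes $q\ne p$.
\end{proposition}

\subsection{Thin compacta}

We use the following standard facts on the cohomology of compacta with coefficients in $\F_q$; see \cite[Chapter II]{Br}.
\begin{enumerate}[label={\rm (H\arabic*)}]
\item\label{H:cont} Cohomology takes inverse limits, and in particular directed intersections of closed sets, to direct limits. Consequently the groups are countable, every class on a closed set extends to a closed neighborhood, and a class which vanishes on a closed set vanishes on a closed neighborhood of it.
\item\label{H:cup} If $\alpha$ vanishes on a closed set $B$ and $\beta$ vanishes on a closed set $B'$, then the cup product $\alpha\beta$ vanishes on $B\cup B'$.
\item\label{H:dim} If $U\subseteq K$ is open and $\dim\overline U<j$, then $H^j(K;\F_q)\to H^j(K\setminus U;\F_q)$ is injective.
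\item\label{H:transfer} If a finite group $G$ of order prime to $q$ acts on $K$, then $H^*(K/G;\F_q)\to H^*(K;\F_q)$ is injective.
\item\label{H:bundle} Every class in $H^1(K;\F_q)$ is represented by a principal $\mathbb Z/q$-bundle over $K$, and it pulls back to zero on the total space of this bundle.
\item\label{H:cd} If $H^1(Y;\F_q)\to H^1(B;\F_q)$ is surjective for all closed $B\subseteq Y$, then $H^s(Y;\mathcal F)=0$ for all $s\ge2$ and all sheaves $\mathcal F$ of $\F_q$-vector spaces. See \cite[Theorem 1.1]{Dr} and \cite[Section II.16]{Br}.
\end{enumerate}

\begin{lemma}\label{lem:thin}
Let $g:K\to Y$ be a map between compacta. Then the following hold:
\begin{enumerate}
\item\label{thin:zero} If $Y$ is zero-dimensional and all nonempty fibers of $g$ are $q$-thin, then $K$ is $q$-thin;
\item\label{thin:leray} If $Y$ is $q$-thin and $\alpha,\beta\in H^*(K;\F_q)$ vanish on all fibers of $g$, then $\alpha\beta=0$.
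\end{enumerate}
\end{lemma}
\begin{proof}
\ref{thin:zero} Let $B\subseteq K$ be closed and $\beta\in H^1(B;\F_q)$. By \ref{H:cont}, each point of $Y$ has a clopen neighborhood $O$ such that $\beta$ vanishes on $B\cap g^{-1}[O]$. Hence $\beta$ vanishes on all members of a finite clopen partition of $B$, and $\beta=0$.

\ref{thin:leray} Consider the Leray spectral sequence of $g$, see \cite[Section IV.6]{Br}:
$$
E_2^{s,t}=H^s(Y;\mathcal H^t)\Longrightarrow H^{s+t}(K;\F_q).
$$
The stalk of $\mathcal H^t$ at $y$ is $H^t(g^{-1}(y);\F_q)$. The associated filtration $F^0\supseteq F^1\supseteq\cdots$ of $H^*(K;\F_q)$ is multiplicative, and $F^1$ consists of the classes which vanish on all fibers. Thus $\alpha\beta\in F^2$. By \ref{H:cd} we have $E_2^{s,t}=0$ for $s\ge2$, so $F^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Zp}]
We first describe how to kill a single class. Let $K$ be a compactum, $B\subseteq K$ a closed set, $q\ne p$ a prime, and $\beta\in H^1(B;\F_q)$. Extend $\beta$ to a closed neighborhood $N$ of $B$, and let $\widetilde N\to N$ be a principal $\mathbb Z/q$-bundle representing the extension.

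Let $K'$ be obtained from the topological sum of $\widetilde N$ and $K\setminus\operatorname{int}N$ by identifying each point of $\widetilde N$ over the boundary of $N$ with its image. Then $K'$ is a compactum. The group $\mathbb Z/q$ acts on it, trivially on $K\setminus\operatorname{int}N$, and the orbit space is $K$. The orbit map $K'\to K$ has finite fibers, and it is injective on $\F_p$-cohomology by \ref{H:transfer}. Over $B$ it coincides with the bundle, so $\beta$ pulls back to zero by \ref{H:bundle}.

Now we build an inverse sequence $\T^\omega=K_0\leftarrow K_1\leftarrow\cdots$ of such maps. Once $K_n$ is defined, fix a countable family $\mathcal B_n$ of closed subsets of $K_n$ such that every neighborhood of a closed set $B\subseteq K_n$ contains a member of $\mathcal B_n$ containing $B$. There are only countably many triples $(B,q,\beta)$ with $B\in\mathcal B_n$, $q\ne p$, and $\beta\in H^1(B;\F_q)$. By the usual bookkeeping, we can arrange that for each $n$ and each such triple, the pullback of $\beta$ is killed at some later stage.

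Let $Z_p$ be the inverse limit and let $\pi:Z_p\to K_0$ be the projection. The fibers of $\pi$ are inverse limits of finite sets, so $\pi$ is light. By \ref{H:cont}, it is injective on $\F_p$-cohomology.

Finally, let $B\subseteq Z_p$ be closed, $q\neq p$, and $\beta\in H^1(B;\F_q)$. By \ref{H:cont}, the class $\beta$ is pulled back from the image of $B$ in some $K_n$, and hence from a member of $\mathcal B_n$ containing that image. Therefore $\beta=0$.
\end{proof}

\subsection{Large sets}

Until the end of the proof of Theorem \ref{thm:obstruction}, fix a $q$-essential map $\pi:Z\to\T^\omega$. Let $e_i\in H^1(Z;\F_q)$ be the pullback under $\pi_i$ of a generator of $H^1(\T;\F_q)$. For $k<m$ and $i\in\omega$, put
$$
e[k,m)=e_ke_{k+1}\cdots e_{m-1},\qquad F_i=\{z\in Z:\pi_i(z)=1\}.
$$

\begin{definition}
A closed set $C\subseteq Z$ is \emph{$k$-large} if none of the classes $e[k,m)$, $m>k$, vanishes on $C$. It is \emph{large} if it is $k$-large for some $k$, and \emph{small} otherwise.
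\end{definition}

Since $\pi^*$ is injective, $Z$ is $0$-large. Large sets are nonempty, and a $k$-large set is $k'$-large for all $k'\ge k$.

\begin{lemma}\label{lem:large}
Let $C\subseteq Z$ be closed. Then the following hold:
\begin{enumerate}
\item\label{lg:slice} If $\alpha e_i$ does not vanish on $C$, then $\alpha$ does not vanish on $C\cap F_i$;
\item\label{lg:out} If $C$ is large, then $C\cap F_i$ is large for all sufficiently large $i$. In particular, $C\not\subseteq W_\pi$;
\item\label{lg:in} If $C$ is large, then $C\cap W_\pi$ is not covered by countably many small sets.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lg:slice} Suppose that $\alpha$ vanishes on $C\cap F_i$. Then it vanishes on a closed neighborhood $N$ of this set in $C$. The map $\pi_i$ sends $\overline{C\setminus N}$ into an arc, so $e_i$ vanishes there. By \ref{H:cup}, $\alpha e_i$ vanishes on $C$.

\ref{lg:out} If $C$ is $k$-large and $i\ge k$, then $C\cap F_i$ is $(i+1)$-large by \ref{lg:slice}. Iterating, we find $i_0<i_1<\cdots$ such that all the sets $C\cap F_{i_0}\cap\dots\cap F_{i_n}$ are large. Their intersection is nonempty and disjoint from $W_\pi$.

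\ref{lg:in} Let $C$ be $k$-large. By \ref{H:cont} and Zorn's lemma, we may assume that no proper closed subset of $C$ is $k$-large. Thus, if $U$ is a nonempty relatively open subset of $C$, then
\begin{equation}\label{eq:minimal}
e[k,m)\text{ vanishes on }C\setminus U\text{ for all sufficiently large }m.
\end{equation}

First, $U$ is not contained in a small set $M$. Otherwise, take $m$ as in \eqref{eq:minimal} and $m'>m$ such that $e[m,m')$ vanishes on $M$. Then $e[k,m')$ vanishes on $C$ by \ref{H:cup}, which is impossible.

Second, $U$ is not contained in $F_I=\bigcap_{i\in I}F_i$ for any set $I\subseteq\omega$ with $k+1$ elements. Suppose that it is, and take $m>\max I$ as in \eqref{eq:minimal}. Put
$$
B=C\cap\bigcap\nolimits_{i\ge m}F_i .
$$
For each $m'>m$ the class $e[k,m')$ does not vanish on $C$. By \ref{lg:slice}, the class $e[k,m)$ does not vanish on $C\cap F_m\cap\dots\cap F_{m'-1}$. By \ref{H:cont}, it does not vanish on $B$.

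On the other hand, $\pi$ maps $\overline{B\cap U}$ into the torus on which all coordinates in $I\cup[m,\infty)$ equal $1$. This torus has dimension $m-k-1$. Light maps on compacta do not lower dimension, by Hurewicz's theorem (see \cite[Section 1.12]{En}). Hence $\dim\overline{B\cap U}<m-k$. The class $e[k,m)$ has degree $m-k$ and vanishes on $B\setminus U$, so it vanishes on $B$ by \ref{H:dim}. This is a contradiction.

We have shown that the small sets and the sets $F_I$ with $|I|=k+1$ have nowhere dense intersection with $C$. Given countably many small sets, the Baire category theorem provides a point $z\in C$ which lies in none of them and in none of the sets $F_I$. At most $k$ coordinates of $\pi(z)$ are equal to $1$, so $z\in W_\pi$.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{thm:obstruction} where thinness is used. It says that a relation into a thin compactum which is almost a function must be constant on a large set. We regard $Y$ as a subset of a compact convex set $K\subseteq\ell_2$, with the norm metric.

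\begin{lemma}\label{lem:fiber}
Let $Y$ be a $q$-thin compactum, let $C\subseteq Z$ be large, and let $R\subseteq C\times Y$ be closed with $R_z\ne\emptyset$ for all $z\in C$. Assume that the closed set
$$
M_\varepsilon=\{z\in C:\diam R_z\ge\varepsilon\}
$$
is small for every $\varepsilon>0$. Then $R^y=\{z:(z,y)\in R\}$ is large for some $y\in Y$.
\end{lemma}
\begin{proof}
Suppose that all the sets $R^y$ are small, and let $C$ be $k$-large. For each $y$ there is $m$ such that $e[k,m)$ vanishes on $R^y$. It then vanishes on a neighborhood of $R^y$, hence on $R^{y'}$ for all $y'$ close to $y$. By compactness, there is $m_1>k$ such that $e[k,m_1)$ vanishes on all the sets $R^y$. In the same way, there is $m_2>m_1$ such that $e[m_1,m_2)$ vanishes on all of them.

Put $\alpha=e[k,m_2)$, and let $\hat\alpha$ be its pullback to $C\times K$. By Lemma \ref{lem:thin}\ref{thin:leray}, applied to the projection $R\to Y$, the class $\hat\alpha$ vanishes on $R$. The closed sets
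$$
R(\varepsilon)=\{(z,v)\in C\times K:\operatorname{dist}(v,R_z)\le\varepsilon\}
$$
decrease to $R$ as $\varepsilon\to0$. By \ref{H:cont}, we can fix $\varepsilon>0$ such that $\hat\alpha$ vanishes on $R(\varepsilon)$.

For $z\in C\setminus M_\varepsilon$, pick $v_z\in R_z$. The open ball of radius $\varepsilon$ around $v_z$ contains $R_z$, hence it contains $R_{z'}$ for all $z'$ close to $z$. Gluing the points $v_z$ by a partition of unity, and using the convexity of balls, we obtain a map $s:C\setminus M_\varepsilon\to K$ such that $\|s(z)-y\|<\varepsilon$ for all $y\in R_z$. The graph of $s$ is contained in $R(\varepsilon)$. Pulling $\hat\alpha$ back along $z\mapsto(z,s(z))$, we see that $\alpha$ vanishes on every compact subset of $C\setminus M_\varepsilon$.

Since $M_\varepsilon$ is small, some class $e[m_2,m_3)$ vanishes on a closed neighborhood $N$ of $M_\varepsilon$ in $C$. The class $\alpha$ vanishes on $\overline{C\setminus N}$. By \ref{H:cup}, $e[k,m_3)$ vanishes on $C$, a contradiction.
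\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that $W_\pi\in\LL_Z(\I(Y,S))$. By Proposition \ref{prop:formula}, there is a closed set $R\subseteq Z\times Y$ such that, for all $z\in Z$,
\begin{equation}\label{eq:reduction}
z\notin W_\pi\quad\Longleftrightarrow\quad R_z\text{ is a finite subset of }S.
\end{equation}
Widths are computed with respect to $R$.

\textsc{Step 1.} \emph{There are $l\ge0$ and a large set $C$ of width at least $l$ such that no large subset of $C$ has width at least $l+1$.}

Otherwise, every large set of width at least $l$ has a large subset of width at least $l+1$. Starting from $Z$ and using also Lemma \ref{lem:large}\ref{lg:out}, we find large sets $C_0\supseteq C_1\supseteq\cdots$ such that $C_l$ has width at least $l$ and is contained in $F_i$ for some $i\ge l$. A point $z\in\bigcap_lC_l$ lies outside $W_\pi$, and $R_z$ is infinite. This contradicts \eqref{eq:reduction}.

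Fix such $C$ and $l$, and let $Y_1,\dots,Y_l$ witness the width of $C$. By Lemma \ref{lem:rel}\ref{rel:width}, the set
$$
M=\{z\in C:|R_z|>l\}
$$
is a countable union of closed sets of width at least $l+1$, and these are small. By Lemma \ref{lem:large}\ref{lg:in}, every closed subset of $Z$ contained in $M$ is small.

\textsc{Step 2.} \emph{There are a large set $C'\subseteq C$ and a set $E\subseteq Y$ with $|E|=l$ such that $E\subseteq R_z$ for all $z\in C'$.}

If $z\in C$ and some $R_z\cap Y_j$ has more than one point, then $z\in M$. Hence Lemma \ref{lem:fiber} applies to $R\cap(C''\times Y_j)$ for every large $C''\subseteq C$ and every $j\le l$. It gives a point $y_j\in Y_j$ and a large subset of $C''$ on which $y_j\in R_z$. Do this successively for $j=1,\dots,l$, and put $E=\{y_1,\dots,y_l\}$.

\textsc{Step 3.} By Lemma \ref{lem:large}\ref{lg:out}, there is $z\in C'\setminus W_\pi$. Then $E\subseteq R_z\subseteq S$ by \eqref{eq:reduction}. By Lemma \ref{lem:large}\ref{lg:in}, there is $z'\in(C'\cap W_\pi)\setminus M$. Then $E\subseteq R_{z'}$ and $|R_{z'}|\le l$, so $R_{z'}=E$ is a finite subset of $S$. This contradicts \eqref{eq:reduction}.
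\end{proof}

\subsection{The ideals \texorpdfstring{$\I_P$}{IP}}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $Z_0=2^\omega$. For each odd prime $p$, let $Z_p$ be given by Proposition \ref{prop:Zp}. Let $Y=\{\infty\}\cup\bigcup_p(2^\omega\times Z_p)$ be the one-point compactification of the topological sum of the spaces $2^\omega\times Z_p$, where $p$ ranges over $0$ and the odd primes. Choose sets $U_p\subseteq2^\omega\times Z_p$ in $\Gamma$ which are universal for $\Gamma(Z_p)$, and put $S=Y\setminus\bigcup_pU_p$. The sets $U_p$ lie in pairwise disjoint open sets, so $Y\setminus S\in\Gamma(Y)$.

For a set $P$ of odd primes, define
$$
Y_P=\{\infty\}\cup\bigcup_{p\in P\cup\{0\}}(2^\omega\times Z_p),\qquad \I_P=\I(Y_P,S\cap Y_P).
$$
Collapsing each set $\{t\}\times Z_p$ with $p\ne0$ to a point maps $Y_P$ onto a zero-dimensional compactum. The fibers are points or copies of $Z_p$ with $p\in P$. By Lemma \ref{lem:thin}\ref{thin:zero},
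\begin{equation}\label{eq:YPthin}
Y_P\text{ is }q\text{-thin for every prime }q\notin P.
\end{equation}
Moreover, Proposition \ref{prop:classes}\ref{cl:univ} gives
\begin{equation}\label{eq:full}
\LL_{Z_p}(\I_P)=\Gamma(Z_p)\quad\text{for all }p\in P\cup\{0\}.
\end{equation}

\ref{m2:def} This is Proposition \ref{prop:classes}\ref{cl:def}.

\ref{m2:cd} By \eqref{eq:full} with $p=0$, the ideal $\I_P$ and the ideal $\J_\Gamma$ of Corollary \ref{cor:top} have the same family in $2^\omega$. By Theorem \ref{thm:main1}, they have the same family in every countable-dimensional space.

\ref{m2:s3} The identity map of $\T^\omega$ is $2$-essential, and $Y_P$ is $2$-thin by \eqref{eq:YPthin}. By Theorem \ref{thm:obstruction}, the $\Sigma^0_3$ set
$$
\{z\in\T^\omega: z_i=1\text{ for only finitely many }i\}
$$
does not belong to $\LL_{\T^\omega}(\I_P)$. Embed $\T^\omega$ into $Q$ and apply Lemma \ref{lem:trace}.

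\ref{m2:order} If $P\subseteq P'$, then $Y_P$ is a closed subset of $Y_{P'}$, and $\LL_Q(\I_P)\subseteq\LL_Q(\I_{P'})$ by Proposition \ref{prop:formula}.

Conversely, let $q\in P\setminus P'$, and let $\pi:Z_q\to\T^\omega$ be $q$-essential. Since $\Sigma^0_3\subseteq\Gamma$, we have $W_\pi\in\LL_{Z_q}(\I_P)$ by \eqref{eq:full}. By \eqref{eq:YPthin} and Theorem \ref{thm:obstruction}, $W_\pi\notin\LL_{Z_q}(\I_{P'})$. Embedding $Z_q$ into $Q$, we conclude from Lemma \ref{lem:trace} that $\LL_Q(\I_P)\not\subseteq\LL_Q(\I_{P'})$.
\end{proof}

\section{Applications and Open Questions}\label{sec:appl}

\subsection{Which inclusions are independent of the space?}

\begin{corollary}\label{cor:threshold}
Let $\Gamma$ be one of $\Sigma^0_\alpha$, $\Pi^0_\alpha$ $(1\le\alpha<\omega_1)$, $\Sigma^1_1$, $\Pi^1_1$. Then the following are equivalent:
\begin{enumerate}
\item\label{th:ind} For every ideal $\I$, the inclusion $\Gamma(X)\subseteq\LL_X(\I)$ holds either in all uncountable Polish spaces $X$ or in none;
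\item\label{th:low} $\Gamma\subseteq\Pi^0_3$.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{th:low} $\implies$ \ref{th:ind}. This is Theorem \ref{thm:FKL}.

\ref{th:ind} $\implies$ \ref{th:low}. If $\Gamma\not\subseteq\Pi^0_3$, then $\Sigma^0_3\subseteq\Gamma\subseteq\Gamma'$ for some higher class $\Gamma'$. For the ideal $\I_\emptyset$ given by Theorem \ref{thm:main2} for $\Gamma'$, the inclusion holds in $2^\omega$ and fails in $Q$.
\end{proof}

Among countable-dimensional spaces, independence persists at the higher levels.

\begin{corollary}
Let $\Gamma$ be a higher class, $\I$ an ideal, and $X$ an uncountable countable-dimensional Polish space. Then each of the inclusions $\Gamma(X)\subseteq\LL_X(\I)$ and $\LL_X(\I)\subseteq\Gamma(X)$ is equivalent to the same inclusion in $2^\omega$.
\end{corollary}
\begin{proof}
Compare $\I$ with $\J_\Gamma$. Inclusions pass from $2^\omega$ to $X$ by Theorem \ref{thm:main1}. They pass from $X$ to $2^\omega$ by Lemma \ref{lem:trace}, since $X$ contains a copy of $2^\omega$.
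\end{proof}

\begin{remark}
Corollary \ref{cor:top} shows in passing that $\Pi^0_4$ and $\Sigma^0_5$ are attained in all Polish spaces at once, cf.\ \cite[Question 10.4]{FKL}.
\end{remark}

\subsection{Analytic sets}

We recall a definition from \cite[Section 4]{FKL}. An \emph{$\I$-scheme} is a family $\mathcal A=\{A_s:s\in2^{<\omega}\}$ of $\I$-positive sets such that $A_{s^\frown0}$ and $A_{s^\frown1}$ are disjoint subsets of $A_s$ for each $s$. Let $B_\I(\mathcal A)$ be the set of all $x\in2^\omega$ for which no $\I$-positive set $C$ satisfies $C\setminus A_{x\restriction n}\in\Fin$ for all $n$. Define $C_\I(\mathcal A)$ in the same way, with $\I$ in place of $\Fin$. We write $\I\in P^?(\Sigma^1_1)$ if, for some $\I$-scheme, both sets are equal to the set $\mathbb Q(2^\omega)$ of eventually zero sequences.

By Corollary \ref{cor:threshold}, no property of $\I$ alone is equivalent to $\Sigma^1_1(X)\subseteq\LL_X(\I)$ for each uncountable Polish space $X$. The condition $P^?(\Sigma^1_1)$ is not necessary even if the inclusion is assumed in all spaces.

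\begin{proposition}
The coanalytic ideal $\I=\J_{\Sigma^1_1}$ satisfies $\LL_X(\I)=\Sigma^1_1(X)$ for all Polish spaces $X$, but $\I\notin P^?(\Sigma^1_1)$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:top} and Proposition \ref{prop:classes}\ref{cl:def}, it suffices to show that no ideal $\I=\I(Y,S)$ belongs to $P^?(\Sigma^1_1)$. Suppose that $B_\I(\mathcal A)=C_\I(\mathcal A)=\mathbb Q(2^\omega)$. Write $0^n$ for the sequence of $n$ zeros.

We claim that $L(A_{0^n})\cap S$ is finite for some $n$. Otherwise, choose distinct points $y_n\in L(A_{0^n})\cap S$ and sets $C_n\subseteq A_{0^n}$ with $L(C_n)=\{y_n\}$. Then $C=\bigcup_nC_n$ is $\I$-positive, and $C\setminus A_{0^n}\subseteq\bigcup_{j<n}C_j\in\I$ for all $n$. This is impossible, because the zero sequence belongs to $C_\I(\mathcal A)$.

Fix such an $n$, and put $E=L(A_{0^n})\cap S$ and $\Phi(x)=\bigcap_mL(A_{x\restriction m})$. If $C$ is almost contained in every $A_{x\restriction m}$, then $L(C)\subseteq\Phi(x)$. Conversely, by diagonalization, for each $y\in\Phi(x)$ there is such a set $C$ with $L(C)=\{y\}$. Hence, for $x$ extending $0^n$,
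$$
x\in B_\I(\mathcal A)\quad\Longleftrightarrow\quad\Phi(x)\subseteq E.
$$
By compactness, the condition $\Phi(x)\subseteq O$ is open in $x$ for each open $O\subseteq Y$. Thus the right-hand side defines a $G_\delta$ set. But the set of eventually zero extensions of $0^n$ is not $G_\delta$.
\end{proof}

\subsection{An ideal which is a set of its own limit points}

It is asked in \cite[Question 10.11]{FKL} whether $\I\notin\LL_{2^\omega}(\I)$ for every ideal $\I$. The answer is negative. The proof finds a kernel in a directed graph by compactness, in the spirit of \cite{Ri}.

\begin{theorem}
There exist an ideal $\I$ and a sequence $u$ in $2^\omega$ such that $\Lambda_u(\I)=\I$.
\end{theorem}
\begin{proof}
Take $Y=2^\omega=\mathcal P(\omega)$, with $u$ and $L$ as in Section \ref{sec:conv}, and put $\mathcal C=\I(Y,Y)$. For $\eta\in Y$, let $O(\eta)$ be the smallest subset of $Y$ which contains $\eta$ and includes $L(A)$ whenever it contains a set $A\in\mathcal C$. This set is countable. List $(O(\eta)\cap\mathcal C)\cup\{\emptyset\}$ as $A_0,A_1,\dots$, allowing repetitions.

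The space $Y$ has no isolated points, and $L(A_0\cup\dots\cup A_k)$ is finite. So we can choose $n_0<n_1<\cdots$ such that $u_{n_k}$ is within $2^{-k}$ of $\eta$ and $n_k\notin A_0\cup\dots\cup A_k$. Put $V_\eta=\{n_k:k\in\omega\}$. Then
\begin{equation}\label{eq:V}
L(V_\eta)=\{\eta\}\qquad\text{and}\qquad V_\eta\cap A\in\Fin\ \text{ for all }A\in O(\eta)\cap\mathcal C.
\end{equation}

For $S\subseteq Y$, consider the ideal
$$
\mathcal K_S=\{A\in\mathcal C: A\cap V_\eta\in\Fin\text{ for all }\eta\in S\}.
$$
If $\eta\in S$, then $V_\eta\notin\mathcal K_S$. If $\eta\notin S$, then every $A$ with $L(A)=\{\eta\}$ belongs to $\mathcal K_S$. Hence $\Lambda_u(\mathcal K_S)=S$, and it remains to find $S$ with $\mathcal K_S=S$.

Write $A\to\eta$ if $A\in\mathcal C$ and $A\cap V_\eta$ is infinite. This implies $\eta\in L(A)$, so each vertex of this directed graph on $Y$ has finitely many successors. The graph has no cycles. Indeed, an edge $A\to\eta$ on a cycle would give $A\in O(\eta)$, contrary to \eqref{eq:V}.

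The equality $\mathcal K_S=S$ says that, for each $A\in Y$,
\begin{equation}\label{eq:kernel}
A\in S\quad\Longleftrightarrow\quad A\in\mathcal C\text{ and no successor of }A\text{ belongs to }S.
\end{equation}
For fixed $A$, this condition defines a clopen set of $S$ in the compact Hausdorff space $\{0,1\}^Y$. Finitely many of these conditions can be satisfied together. To do so, exclude from $S$ all vertices other than the given ones. Since there are no cycles, the given vertices can then be decided one at a time by \eqref{eq:kernel}, each after its successors. By compactness, some $S$ satisfies all the conditions.
\end{proof}

\subsection{Open questions}

Theorem \ref{thm:main1} is proved for arbitrary ideals, and we do not have its analogue for Borel ones. By Theorems \ref{thm:main1} and \ref{thm:main2}, the property below holds in countable-dimensional spaces. By the proof of Theorem \ref{thm:main2} and Lemma \ref{lem:trace}, it fails in every space containing $\T^\omega$ or one of the compacta $Z_p$ with $p$ an odd prime.

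\begin{question}
For which Polish spaces $X$ does $\LL_{2^\omega}(\I)=\LL_{2^\omega}(\J)$ imply $\LL_X(\I)=\LL_X(\J)$ for all Borel ideals $\I,\J$? Does Pol's compactum \cite{Po}, which is weakly infinite-dimensional but not countable-dimensional, have this property?
\end{question}

\begin{question}
Let $\I$ be an arbitrary ideal with $\LL_{2^\omega}(\I)=\Pi^0_3$. Does it follow that $\LL_Q(\I)=\Pi^0_3$?
\end{question}

\end{document}
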